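\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dK}{\mathbb{K}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\val}{\operatorname{val}}

\title{A Rank Formula for Log-Linear Constraints and the Rigidity of Frameworks Inscribed in a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
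A log-linear constraint on points in the plane prescribes a rational linear combination of the directions, or of the logarithmic lengths, of the segments joining them. Length ratios, sums of angles and intersection angles of circles are examples. When each constraint concerns a single segment, the generic rank is given by a Dilworth truncation.

In this paper, we determine the generic rank of an arbitrary system of log-linear constraints. It is a minimum over families of subsets of the points, in which a subset $X$ is charged $2|X|-6$ and one point may lie at infinity. An analogous formula holds for any number $d\geq 2$ of copies of the system. The proof classifies a class of fibrations of the moduli space of points on a line.

The main application is to bar-joint frameworks in $3$-space whose joints are generic points of a sphere and are free to leave it. We give the rank of the rigidity matrix for every graph. It is Dress's count of clusters and hinges, corrected by one term that extends the observation of Bolker and Roth on bipartite frameworks.
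\end{abstract}

\section{Introduction}

Let $N$ be a finite set, and give the gain $-1$ to every edge of the complete graph on $N$. The canonical representation of the frame matroid of this gain graph~\cite{zaslavsky} assigns to an edge $uv$ the vector with ones at $u$ and $v$. For $X\subseteq N$, let $H(X)$ be the space of rational linear dependencies among the edges inside $X$. Each $\lambda\in H(N)$ defines a multivalued function
\[
g_\lambda(x)=\sum_{uv}\lambda_{uv}\log (x_u-x_v)
\]
of distinct points $x\in\dC^N$, which is invariant under M\"obius transformations. We call a subspace $\Omega\subseteq H(N)$ a {\em system of log-linear constraints}. The real parts of the $g_\lambda$ constrain lengths, and the imaginary parts constrain directions.

Let $r_d(\Omega)$ be the generic rank of the differentials of the functions $g_\lambda(x^1)+\dots+g_\lambda(x^d)$ for $\lambda\in\Omega$. The number of independent constraints on the real parts, or on the imaginary parts, is $r_2(\Omega)$.

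Suppose that one point is at infinity and the system fixes the lengths of the edges of a graph up to a common factor. Then $r_2$ is given by Laman's theorem~\cite{laman}, which Lov\'asz and Yemini~\cite{ly} derived from a Dilworth truncation of the sum of two graphic matroids. Tanigawa~\cite{tanigawa} replaced the graphic matroids by matroids of gain graphs and obtained symmetric and crystallographic versions. Bernstein~\cite{bernstein} extended the count to the Hadamard product of any two linear spaces.

When the constraints mix the edges arbitrarily, a third factor enters the product, and Antolini, Dewar and Tanigawa~\cite{adt} showed that the natural counts fail for three factors. The formula of Draisma, Rau and Yuen~\cite{dry} for the dimension of an amoeba does apply. However, it is a minimum over all subtori, and its terms are values of $r_1$, for which we know no combinatorial formula.

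In this paper, we prove that, for every system $\Omega$ and every $d\geq2$,
\begin{equation}
\label{eq:main}
r_d(\Omega)=\min_{\cV}\Bigl\{\dim\Omega-\dim\Bigl(\Omega\cap\sum_{X\in\cV}H(X)\Bigr)+d\sum_{X\in\cV}(|X|-3)\Bigr\},
\end{equation}
where $\cV$ ranges over the families of subsets of $N$ of size at least four (Theorem~\ref{thm:main}). The formula is false for $d=1$.

\subsection{Applications to rigidity theory}

The union of gain-graph matroids in~\cite{tanigawa} describes body-bar frameworks in all dimensions, but its consequences for the rigidity of bar-joint frameworks are confined to the plane. For generic bar-joint frameworks in $\dR^3$, Dress proposed a rank formula in which a cluster $X$ contributes $3|X|-6$ and a pair of joints shared by $k$ clusters contributes $-(k-1)$; see~\cite{jj}. Clinch, Jackson and Tanigawa~\cite{cjt} proved a formula of this shape for the $C_2^1$-cofactor matroid of spline theory.

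We consider frameworks in $\dR^3$ whose joints lie on a sphere but may move in all three directions. Their rigidity matrix consists of two graphic blocks and the frame matroid above, so that (\ref{eq:main}) applies. Dress's count cannot be exact here, since Bolker and Roth~\cite{br} showed that a bipartite framework such as $K_{5,5}$ gains a motion on a quadric. We prove that the rank is Dress's count minus one explicit term (Theorem~\ref{thm:sphere}). Thus the motion of Bolker and Roth, possibly passed from cluster to cluster along shared pairs, is the only further source of dependence. The result holds for every graph and on every nonsingular quadric.

In the plane, (\ref{eq:main}) decides the generic independence of arbitrary rational linear equations between angles, and of arbitrary monomial equations between length ratios (Corollary~\ref{cor:plane}). Angle constraints were raised as a problem in computer-aided design by Servatius and Whiteley~\cite{sw}. Dewar et al.~\cite{dewar} settled the case in which the segments form two classes and all angles within a class are fixed. Our result also covers sums and differences of angles, intersection angles of circumcircles, and length cross-ratios. For these, dependence can be caused by M\"obius transformations as well as by similarities.

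The formulas place these rank problems in NP\,$\cap$\,co-NP. We do not obtain a deterministic polynomial-time algorithm, and we do not treat frameworks with a nontrivial symmetry group.

\subsection{Organization}

In \textsection\ref{sec:fund} we review configuration spaces and attach a subvariety of a torus to each system. In \textsection\ref{sec:hadamard} we prove two lemmas on Hadamard products. The first reduces (\ref{eq:main}) to systems with $r_2=2r_1$. The second says that, for such a system, any two factorizations of the variety are compatible. In \textsection\ref{sec:rank} we apply this to the factorizations found at the boundary of a generic fiber, and prove (\ref{eq:main}). Applications are given in \textsection\ref{sec:app}.

\subsection{Notations}

We denote by $K(X)$ the set of unordered pairs of elements of $X$, and we assume $|N|\geq4$. Thus $H(X)$ consists of the $\lambda\in\dQ^{K(N)}$ that vanish outside $K(X)$ and satisfy $\sum_u\lambda_{uv}=0$ for every $v$.

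A {\em family} is a possibly empty set $\cV$ of subsets of $N$, each of size at least four. We write
\[
H(\cV)=\sum_{X\in\cV}H(X),\qquad s(\cV)=\sum_{X\in\cV}(|X|-3).
\]
A family is {\em $2$-thin} if any two members share at most two elements. It is {\em sparse} if it is $2$-thin and $s(\cV')\leq|\bigcup_{X\in\cV'}X|-3$ for every nonempty $\cV'\subseteq\cV$.

Varieties are over $\dC$, and $\partial_v$ stands for $\partial/\partial x_v$.

\section{Fundamentals on Configuration Spaces}
\label{sec:fund}

\subsection{Constraint matrices}

For distinct points $x\in\dC^N$, the gradient of $g_\lambda$ is the vector $R(x)\lambda\in\dC^N$ with entries
\[
(R(x)\lambda)_v=\sum_{u\neq v}\frac{\lambda_{uv}}{x_v-x_u}.
\]
Hence $r_d(\Omega)$ is the rank of $\lambda\mapsto(R(x^1)\lambda,\dots,R(x^d)\lambda)$ on $\Omega\otimes\dC$, where the coordinates of $x^1,\dots,x^d$ are algebraically independent over $\dQ$.

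\begin{proposition}
\label{prop:upper}
For every family $\cV$, we have $r_d(H(\cV))\leq d\,s(\cV)$.
\end{proposition}
\begin{proof}
For $\lambda\in H(X)$, the vector $R(x)\lambda$ is supported on $X$. The vanishing of the vertex sums gives $\sum_vx_v^j(R(x)\lambda)_v=0$ for $j=0,1,2$. Hence $r_d(H(X))\leq d(|X|-3)$, and $r_d$ is subadditive.
\end{proof}

\begin{proposition}
\label{prop:real}
Suppose that the real and imaginary parts of the $x_v$ are algebraically independent. For $\lambda\in\Omega\otimes\dR$, the conditions $d\operatorname{Re}g_\lambda=0$, $d\operatorname{Im}g_\lambda=0$ and $R(x)\lambda=0$ at $x$ are equivalent, and they define a subspace of codimension $r_2(\Omega)$.
\end{proposition}
\begin{proof}
The equivalence holds because $g_\lambda$ is holomorphic. The complexification of the subspace is the common kernel of $R(x)$ and $R(\bar x)$, and the coordinates of $x$ and $\bar x$ are algebraically independent.
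\end{proof}

\subsection{The moduli space}
\label{subsec:moduli}

Let $M_X$ be the space of distinct points of $\mathbb{P}^1$ labeled by $X$, modulo M\"obius transformations. It has dimension $|X|-3$, and suitable cross-ratios are coordinates on it. Let $M=M_N$.

We use the following facts about the compactification $\overline M$ by stable curves~\cite{knudsen}. It is smooth and projective, and $\overline M\setminus M$ is a simple normal crossing divisor. Its components $D_S=D_{S'}$ correspond to the partitions $\{S,S'\}$ of $N$ into two {\em sides} of size at least two. The part $D_S^\circ$ of $D_S$ lying on no other component is $M_{S\cup\{*\}}\times M_{S'\cup\{*\}}$.

To describe a neighborhood of $D_S^\circ$, choose either side $S$ and two elements $b,b'\in S$, and put
\begin{equation}
\label{eq:coord}
x_*=x_b,\qquad \tau=x_{b'}-x_b,\qquad \eta_v=(x_v-x_b)/\tau\quad(v\in S).
\end{equation}
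We use $x_*$, $(x_v)_{v\in S'}$, $\tau$ and $(\eta_v)_{v\in S\setminus\{b,b'\}}$ as coordinates in place of $x$. The quotient map to $M$ then extends to a submersion to $\overline M$ along $\tau=0$, and $\tau$ is a local equation of $D_S$. At $\tau=0$, the point of $M_{S\cup\{*\}}$ is $(\eta,\infty)$, and the point of $M_{S'\cup\{*\}}$ is $((x_v)_{v\in S'},x_*)$.

\subsection{The variety of a system}
\label{subsec:variety}

Given $\Omega$, let $\dT$ be the torus whose characters are the integer vectors of $\Omega$, and let $W=\operatorname{Hom}(\Omega,\dC)$ be its Lie algebra. Fix an order on $N$. The functions $\prod_{u<v}(x_u-x_v)^{\lambda_{uv}}$ define a morphism $\Phi:M\rightarrow\dT$. Let $Z$ be the closure of its image.

For irreducible subvarieties $A,B\subseteq\dT$, the {\em Hadamard product} $AB$ is the closure of $\{ab\mid a\in A,b\in B\}$. We write $Z^{(d)}$ for the product of $d$ copies of $Z$. Tangent spaces are always translated to the identity, so that $T_zZ\subseteq W$. For generic $z_1,\dots,z_d\in Z$,
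\[
r_d(\Omega)=\dim Z^{(d)}=\dim(T_{z_1}Z+\dots+T_{z_d}Z).
\]
An irreducible $Z\subseteq\dT$ is called {\em nondefective} if $T_zZ\cap T_{z'}Z=0$ for a generic pair $z,z'$, that is, if $Z\times Z\rightarrow Z^{(2)}$ is generically finite. We call $\Omega$ nondefective if its variety is, that is, if $r_2(\Omega)=2r_1(\Omega)$.

For a side $S$, define $a_S\in W$ by $a_S(\lambda)=\sum_{uv\in K(S)}\lambda_{uv}$. Substituting (\ref{eq:coord}) into the definition of $\Phi$ gives the following.

\begin{proposition}
\label{prop:boundary}
The character $\lambda$ of $\Phi$ has order $a_S(\lambda)$ along $D_S$. If $a_S=0$, then $\Phi$ extends over $D_S^\circ$, and its restriction to $D_S^\circ$ is the product of two morphisms $\Phi_S:M_{S\cup\{*\}}\rightarrow\dT$ and $\Phi_{S'}:M_{S'\cup\{*\}}\rightarrow\dT$.
\end{proposition}

\section{Hadamard Products}
\label{sec:hadamard}

\subsection{Reduction to nondefective systems}

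The next lemma is an analogue of Kneser's addition theorem. For $d=2$ it is essentially the formula of~\cite{dry}. We include a short proof for all $d$.

\begin{lemma}
\label{lem:kneser}
For every $\Omega$ and $d\geq2$, there is a nondefective $\Omega'\subseteq\Omega$ such that
\[
r_d(\Omega)=\dim\Omega-\dim\Omega'+d\,r_1(\Omega').
\]
\end{lemma}
\begin{proof}
Let $\dT_0$ be the identity component of the stabilizer of $Z^{(d)}$, and let $\Omega'$ be spanned by the characters that are trivial on $\dT_0$. The torus of $\Omega'$ is $\dT/\dT_0$, and $r_d(\Omega)=\dim\Omega-\dim\Omega'+r_d(\Omega')$. We may therefore assume that $Z^{(d)}$ has a finite stabilizer. It suffices to show that the product map $Z\times\dots\times Z\rightarrow Z^{(d)}$ is then generically finite, as this also makes $Z$ nondefective.

Suppose not. For generic $z\in Z^{(d)}$, the fiber over $z$ has a component of positive dimension at whose generic point $T_zZ^{(d)}=\sum_jT_{z_j}Z$. Some projection $C\subseteq Z$ of this component has positive dimension, and $T_zZ^{(d)}$ contains all tangent spaces of $C$.

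The span of these tangent spaces is the Lie algebra of a subtorus. Indeed, consider a relation $\sum_ic_i\,d\log\chi_i=0$ on $C$ among characters $\chi_i$. Taking residues along the divisors of a normal projective model of $C$ gives linear equations on $(c_i)$ with integer coefficients. Each integer solution of these equations defines a character that is constant on $C$. So the space of such relations is rational.

There are only countably many subtori. Hence one subtorus of positive dimension has its Lie algebra in $T_zZ^{(d)}$ for a Zariski dense set of $z$. This subtorus stabilizes $Z^{(d)}$, a contradiction.
\end{proof}

\subsection{Factorizations of nondefective varieties}

Let $Z\subseteq\dT$ be irreducible, and let $U$ be a ball of smooth points of $Z$. A {\em factorization} of $Z$ over $U$ consists of irreducible varieties $A,B\subseteq\dT$ with $AB=Z$ and holomorphic maps $y_A,y_B$ on $U$. We require that $z=y_A(z)y_B(z)$ and that $(y_A,y_B)$ maps $U$ isomorphically onto an open set of smooth points of $A\times B$. Then $y_A$ and $y_B$ are algebraic functions on $Z$, and $T_zZ=T_{y_A}A\oplus T_{y_B}B$. The {\em projection} $P=P(z)$ of the factorization is the projection onto the first summand. It satisfies
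\[
d\log y_A=P\,d\log z.
\]

Hypersurfaces can have unrelated factorizations; these are the double translation manifolds of Lie and Wirtinger (see~\cite{little}). We show that nondefective varieties cannot.

We need three facts on the tropical variety $\Trop A$ of an irreducible $A\subseteq\dT$; see~\cite[Chapter~3]{ms}.
\begin{itemize}
\item $\Trop A$ is a finite union of rational cones of dimension $\dim A$.
\item Tropicalization commutes with direct products and with homomorphisms of tori.
\item Every point of $\Trop A$ is the valuation of a point of $A$ over the field $\dC((t^\dR))$ of Hahn series.
\end{itemize}

\begin{lemma}
\label{lem:commute}
If $Z$ is nondefective, then the projections $P,P'$ of any two factorizations of $Z$ over $U$ commute.
\end{lemma}
\begin{proof}
Let the factorizations be $Z=AB=A'B'$, and put $a=\dim A$ and $b=\dim B$. We may assume $a,b\geq1$. Let $\sigma=1-2P$ and $\sigma'=1-2P'$. These are involutions, and we have to show that $(\sigma\sigma')^2=1$.

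{\em Step 1: $\sigma\sigma'$ has finite order.}
Let $m$ be the degree of $Z\times Z\rightarrow Z^{(2)}$, and fix $z_0\in U$. The map
\[
(z,z')\mapsto\bigl(y_A(z')y_B(z),\ y_A(z)y_B(z')\bigr)
\]
is a germ of an automorphism of $Z\times Z$ at $(z_0,z_0)$ that preserves $zz'$. There are at most $m$ such germs, because distinct germs send a generic nearby point to distinct points of one fiber. The derivative of our germ sends $(v,-v)$ to $(\sigma v,-\sigma v)$. The same holds for the second factorization. Hence $\sigma$ and $\sigma'$ generate a group of order at most $m$, and $(\sigma\sigma')^{m!}=1$ throughout $U$.

{\em Step 2: a valuation.}
Since $Z$ is nondefective, the product map $A\times B\times B\rightarrow\dT$ is generically finite onto its image. So there are maximal cones of $\Trop A$, $\Trop B$ and $\Trop B$ whose spans form a direct sum. Let $L\subseteq W$ be the complex span of the first cone. The product map on $B\times B$ remains generically finite modulo the subtorus with Lie algebra $L$. Therefore
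\begin{equation}
\label{eq:direct}
L+T_yB+T_{\tilde y}B\ \text{ is a direct sum for generic }y,\tilde y\in B.
\end{equation}

Choose $w$ in the first cone whose coordinates span a $\dQ$-vector space of dimension $a$, and choose a point $\alpha$ of $A$ over $\dC((t^\dR))$ with $\val\alpha=w$. Let $k$ be an algebraic closure of $\dC(B)$, and let $\beta\in B(k)$ be the generic point. The field $\dK=k((t^\dR))$ is algebraically closed. Let $\cO$ be its valuation ring.

By the choice of $w$, the coordinates of $\alpha$ have transcendence degree $a$ over $k$. Hence $(\alpha,\beta)$ defines an embedding of $\dC(A\times B)$ into $\dK$. We extend it to the finite extension $\dF$ generated by the coordinates of $y_{A'}$. Both $P$ and $P'$ are defined over $\dF$, so we may regard them as operators on the tangent space of $Z$ at the $\dK$-point $z=\alpha\beta$.

Choose $\dQ$-linear maps $\ell_1,\dots,\ell_a:\dR\rightarrow\dQ$ such that the vectors $\ell_i(w)$, formed coordinatewise, are a basis of $L$. Define derivations of $\dK$ by
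\[
\delta_i\Bigl(\sum_\gamma c_\gamma t^\gamma\Bigr)=\sum_\gamma\ell_i(\gamma)c_\gamma t^\gamma\qquad(1\leq i\leq a).
\]
Let $\delta_{a+1},\dots,\delta_{a+b}$ be a basis of the derivations of $k$ over $\dC$, acting on $\dK$ coefficientwise. For every nonzero $f\in\dK$ and every $i$, the element $\delta_i\log f=\delta_if/f$ lies in $\cO$. For $i\leq a$, its residue is $\ell_i(\val f)$.

{\em Step 3: reduction of the projections.}
The vector $e_i=\delta_i\log z$ equals $\delta_i\log\alpha$ for $i\leq a$ and $\delta_i\log\beta$ for $i>a$. The $e_i$ have entries in $\cO$, and by (\ref{eq:direct}) their residues form a basis of $(L\otimes k)\oplus T_\beta B$. So they form a basis of $T_zZ$, and every vector of $T_zZ$ with entries in $\cO$ has coefficients in $\cO$ in this basis.

In this basis $\sigma$ is diagonal, with $a$ entries $-1$ followed by $b$ entries $1$. The matrix of $P'$ has entries in $\cO$, since $P'e_i=\delta_i\log y_{A'}$. For $i\leq a$, the residue of $P'e_i$ is the rational vector $q_i=\ell_i(\val y_{A'})$. It lies in $(L\otimes k)\oplus T_\beta B$. As $q_i$ is constant and $\beta$ is the generic point, $q_i\in L+T_yB$ for generic $y\in B$. Applying this to two generic points and using (\ref{eq:direct}), we obtain $q_i\in L$.

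Thus the reduction of $\sigma'$ is block triangular, and its two diagonal blocks are involutions. It follows that the reduction of $(\sigma\sigma')^2$ is unipotent, and so has trace $a+b$. By Step~1, the trace of $(\sigma\sigma')^2$ is a sum of $a+b$ roots of unity. It is therefore a constant, equal to its reduction $a+b$. All these roots of unity are then $1$. An operator of finite order with this property is the identity.
\end{proof}

\begin{lemma}
\label{lem:split}
Suppose that $Z$ is nondefective, and consider finitely many factorizations over $U$. Let $T_zZ=W_1\oplus\dots\oplus W_t$ be the decomposition into nonzero joint eigenspaces of their projections, and let $\pi_k$ be the projection onto $W_k$. Then there are holomorphic maps $f_k:U\rightarrow W$ with $df_k=\pi_k\,d\log z$.
\end{lemma}
\begin{proof}
Each $\pi_k$ is a product of commuting operators of the form $P$ or $1-P$. By induction it suffices to show the following: if $Q$ commutes with $P$ and $Q\,d\log z=dg$, then $PQ\,d\log z$ is closed.

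Let $\xi$ and $\zeta$ be local coordinates on $A$ and on $B$, and use them together as coordinates on $U$. Since $Q$ commutes with $P$, the derivatives $\partial g/\partial\xi_i$ lie in $T_{y_A}A$. This space depends only on $\xi$, so it also contains $\partial^2g/\partial\xi_i\partial\zeta_j$. For the same reason, the mixed derivative lies in $T_{y_B}B$. Hence it is zero, and locally $g=g_1(\xi)+g_2(\zeta)$. Then $PQ\,d\log z=dg_1$.
\end{proof}

\section{Ranks of Log-Linear Constraints}
\label{sec:rank}

\subsection{Nondefective systems}

The following theorem says that the generic fibers of a nondefective system are, up to taking components, those of a product of maps $M\rightarrow M_X$ that forget points. Bruno and Mella~\cite{bm} studied the related question of which fibrations of $\overline M$ factor through such products.

\begin{theorem}
\label{thm:structure}
If $\Omega$ is nondefective, then there is a sparse family $\cV$ such that $\Omega\subseteq H(\cV)$ and $r_1(\Omega)=s(\cV)$.
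\end{theorem}
\begin{proof}
We may assume $\Omega\neq0$, so that $\dim Z\geq1$. Let $M^+$ be obtained from $\overline M$ by removing the divisors $D_S$ with $a_S\neq0$. By Proposition~\ref{prop:boundary}, $\Phi$ extends to a morphism $M^+\rightarrow Z$. Fix a generic $z_0\in Z$.

\begin{claim}
\label{claim:compact}
The fiber of $M^+\rightarrow Z$ over $z_0$ is compact.
\end{claim}
\begin{proof}
Suppose that the closure in $\overline M$ of $\Phi^{-1}(z_0)\cap M$ meets $D_S$. Choose local coordinates adapted to the boundary at a point of the intersection, with $D_S=\{\tau=0\}$. The function $\tau\,\partial\log\Phi/\partial\tau$ is holomorphic there, and equals $a_S$ on $D_S$. On $\Phi^{-1}(z_0)\cap M$ its values lie in $T_{z_0}Z$, so $a_S\in T_{z_0}Z$. As $Z$ is nondefective, no fixed nonzero vector lies in its generic tangent space. Hence $a_S=0$, and the closure is contained in $M^+$.

By generic smoothness, the restriction of $\Phi$ to each stratum of $M^+$ is a submersion to $Z$ at all its points over $z_0$. So the fiber is smooth and transversal to the boundary strata, and it coincides with the above closure.
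\end{proof}

Let $F$ be a connected component of this fiber. We apply Ehresmann's theorem, using vector fields tangent to the strata. It gives a ball $U\subseteq Z$ around $z_0$ and a neighborhood $\cN$ of $F$ in $M^+$ such that $\Phi:\cN\rightarrow U$ is diffeomorphic to $U\times F\rightarrow U$, compatibly with the strata. In particular, every holomorphic function on $\cN$ is constant on the fibers.

A {\em boundary piece} is a connected component $\Delta$ of some $\cN\cap D_S$. There are finitely many, and each maps submersively onto $U$ with connected fibers. Let $\Delta^\circ=\Delta\cap D_S^\circ$. Its fibers over $U$ are also connected.

Each boundary piece gives a factorization. Let $A$ and $B$ be the closures of the images of $\Phi_S$ and $\Phi_{S'}$. Then $AB=Z$, because $\Delta$ maps onto $U$. For generic $\alpha,\tilde\alpha\in A$ and $\beta,\tilde\beta\in B$, we have
\[
T_\alpha A\cap T_\beta B\subseteq T_{\alpha\tilde\beta}Z\cap T_{\tilde\alpha\beta}Z=0.
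\]
So $A\times B\rightarrow Z$ is generically finite. Since $z_0$ is generic, we may assume that it is an unramified covering over $U$. Then $\Phi_S$ and $\Phi_{S'}$ are constant on the fibers of $\Delta^\circ\rightarrow U$, and they define a factorization of $Z$ over $U$. Let $P_\Delta$ be its projection. Moving the points of $S$ within $\Delta^\circ$ sweeps out the image of $P_\Delta$, and moving those of $S'$ sweeps out its kernel.

Apply Lemma~\ref{lem:split} to all these factorizations. (If there are none, then $t=1$.) We obtain $W_1,\dots,W_t$ and $f_1,\dots,f_t$. We regard $f_k$ as a function on $\cN$, and hence as a M\"obius-invariant function of $x$ on the connected set of configurations lying over $\cN\cap M$. Define
\[
X_k=\{v\in N\mid \partial_vf_k\not\equiv0\},\qquad \cV=\{X_1,\dots,X_t\}.
\]

For each $\Delta$ and $k$, the space $W_k$ lies in the image or in the kernel of $P_\Delta$. We call the side $S'$ {\em passive} for $(\Delta,k)$ in the first case, and the side $S$ in the second. The restriction of $f_k$ to $\Delta^\circ$ does not depend on the factor of $D_S^\circ$ that belongs to the passive side.

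\begin{claim}
\label{claim:passive}
The passive side for $(\Delta,k)$ contains at most one element of $X_k$.
\end{claim}
\begin{proof}
For distinct $u,v\in X_k$, consider the $W\otimes W$-valued function
\[
G=(x_u-x_v)^2\,\partial_uf_k\otimes\partial_vf_k.
\]
It is not identically zero. Every M\"obius transformation $\mu$ satisfies
\[
(\mu(x_u)-\mu(x_v))^2=\mu'(x_u)\mu'(x_v)(x_u-x_v)^2.
\]
Hence $G$ is M\"obius invariant, and it is a holomorphic function on $\cN\cap M$.

Take any boundary piece $\Delta$, and use the coordinates (\ref{eq:coord}) with $S$ the passive side for $(\Delta,k)$. The function $f_k$ is holomorphic in these coordinates. Its derivatives with respect to $\eta$ vanish at $\tau=0$, so they are divisible by $\tau$. In the chain rule for the $\partial_wf_k$ $(w\in N)$, the factor $1/\tau$ occurs only in front of these derivatives. Hence every $\partial_wf_k$ is holomorphic along $\tau=0$. Thus $G$ extends over $\Delta^\circ$, and it vanishes there if $u,v\in S$.

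The remaining strata have codimension at least two, so $G$ extends to $\cN$ by Hartogs' theorem. It is therefore constant on the fibers. Each boundary piece meets every fiber. If $u$ and $v$ were both on a passive side, $G$ would be identically zero.
\end{proof}

\begin{claim}
\label{claim:sparse}
We have $|X_k|-3=\dim W_k$ for each $k$, and $\cV$ is a sparse family with $t$ members.
\end{claim}
\begin{proof}
The function $f_k$ has rank $\dim W_k\geq1$, and it is a M\"obius-invariant function of the points in $X_k$. Hence $|X_k|-3\geq\dim W_k$.

Let $c$ be the cross-ratio of four points of $X_k$. By Claim~\ref{claim:passive}, $c$ extends holomorphically over each $\Delta^\circ$, and its restriction does not depend on the passive factor. So $c$ extends to $\cN$ and descends to $U$. For $l\neq k$, there is a piece $\Delta$ such that $W_k$ and $W_l$ lie in different eigenspaces of $P_\Delta$. Moving the points of the passive side for $(\Delta,k)$ sweeps out the eigenspace containing $W_l$. Hence $dc$ vanishes on $W_l$. The differentials of the cross-ratios of $X_k$ span a space of dimension $|X_k|-3$ and vanish on $\bigoplus_{l\neq k}W_l$. This gives $|X_k|-3\leq\dim W_k$.

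It also shows that coordinates on $M_{X_1},\dots,M_{X_t}$ together have independent differentials. For any nonempty subfamily $\cV'$, these coordinates depend only on the points in its union. Hence $s(\cV')\leq|\bigcup_{X\in\cV'}X|-3$.

Finally, for the piece $\Delta$ above, the passive sides for $k$ and for $l$ are opposite. By Claim~\ref{claim:passive}, each side contains at most one element of $X_k\cap X_l$. So $|X_k\cap X_l|\leq2$.
\end{proof}

By Claim~\ref{claim:sparse}, $s(\cV)=\dim Z=r_1(\Omega)$. It remains to show that $\Omega\subseteq H(\cV)$. Define $a_{uv}\in W$ by $a_{uv}(\lambda)=\lambda_{uv}$. Locally, and up to a constant,
\begin{equation}
\label{eq:sum}
\sum_kf_k=\log\Phi=\sum_{uv}a_{uv}\log(x_u-x_v).
\end{equation}

Let $u,v,w\in X_k$ be distinct. No other member of $\cV$ contains all three, so (\ref{eq:sum}) gives $\partial_u\partial_v\partial_wf_k=0$. Hence $(x_u-x_v)^2\partial_u\partial_vf_k$ depends only on $x_u$ and $x_v$. It is M\"obius invariant, so it is a constant $a^k_{uv}\in W$. Put $a^k_{uv}=0$ for $uv\notin K(X_k)$. Then $a_{uv}=\sum_ka_{uv}^k$ by (\ref{eq:sum}), and
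\[
f_k=\sum_{uv}a^k_{uv}\log(x_u-x_v)+\sum_vh_v(x_v)
\]
for some functions $h_v$ of one variable.

The vector fields $\sum_vx_v^j\partial_v$ $(j=0,1,2)$ annihilate $f_k$. The case $j=0$ shows that each $h_v'$ is constant. The case $j=1$ then shows that $h_v'=0$. The case $j=2$ becomes $\sum_{uv}a^k_{uv}(x_u+x_v)=0$, that is, $\sum_ua^k_{uv}=0$ for every $v$.

Therefore each $\lambda\in\Omega$ is the sum over $k$ of the vectors $(a^k_{uv}(\lambda))_{uv}\in H(X_k)\otimes\dC$. Since $\Omega$ and $H(\cV)$ are rational, $\Omega\subseteq H(\cV)$.
\end{proof}

\subsection{Combinatorial characterization}

\begin{theorem}
\label{thm:main}
Let $\Omega$ be a subspace of $H(N)$, and let $d\geq2$. Then
\[
r_d(\Omega)=\min_\cV\{\dim\Omega-\dim(\Omega\cap H(\cV))+d\,s(\cV)\},
\]
where the minimum is taken over all families. It is attained by a sparse family.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:upper}, each term is an upper bound on $r_d(\Omega)$. Take $\Omega'$ as in Lemma~\ref{lem:kneser}, and apply Theorem~\ref{thm:structure} to it. The resulting sparse family satisfies $\Omega'\subseteq\Omega\cap H(\cV)$, and so
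\[
r_d(\Omega)=\dim\Omega-\dim\Omega'+d\,s(\cV)\geq\dim\Omega-\dim(\Omega\cap H(\cV))+d\,s(\cV).\qedhere
\]
\end{proof}

\begin{example}
The formula fails for $d=1$. Let $N=\{1,\dots,5,\infty\}$, with the last point placed at infinity, and let $\Omega$ be spanned by the exponent vectors of
\[
F_i=\frac{(x_i-x_4)(x_i-x_5)}{\prod_{j\leq3,\,j\neq i}(x_i-x_j)}\qquad(i=1,2,3).
\]
By Lagrange interpolation, $Z$ is the plane $F_1+F_2+F_3=1$, and $r_1(\Omega)=2$. No subtorus of positive dimension preserves this plane, so $r_1(\Omega')=\dim\Omega'$ for every proper $\Omega'\subset\Omega$. A family of value $2$ would thus satisfy $\Omega\subseteq H(\cV)$ and $s(\cV)\leq2$. Such a family covers at most $12$ pairs, whereas the support of $\Omega$ has $14$.
\end{example}

\begin{remark}
\label{rem:good}
A sparse family has at most $|N|-3$ members, and its value is found by Gaussian elimination. So it is a short certificate for an upper bound on $r_d(\Omega)$. A lower bound is certified by configurations with small integer coordinates, which exist by the Schwartz--Zippel lemma. Hence, for each fixed $d\geq2$, deciding whether $r_d(\Omega)\geq k$ is in NP\,$\cap$\,co-NP.
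\end{remark}

\section{Applications}
\label{sec:app}

\subsection{Frameworks inscribed in a sphere}

\subsubsection{The rigidity matrix}

Let $G=(V,E)$ be a simple graph with $|V|\geq4$. For $p:V\rightarrow\dR^3$, the {\em rigidity matrix} of $(G,p)$ is the Jacobian of the squared edge lengths with respect to all $3|V|$ coordinates. Its left kernel is the space of {\em stresses}. If the joints affinely span $\dR^3$, the framework is infinitesimally rigid exactly when the rank is $3|V|-6$.

We say that $p$ is {\em generic on the sphere} if it maps $V$ to the unit sphere and the stereographic images $x_v\in\dC$ have algebraically independent real and imaginary parts. Take $N=V$, and let $\Omega_E=H(V)\cap\dQ^E$. This is the space of linear dependencies of $E$ in the frame matroid with all gains $-1$.

The next proposition is the known link between inscribed frameworks and discrete conformal deformations (compare~\cite{lp}).

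\begin{proposition}
\label{prop:stress}
If $p$ is generic on the sphere, then the space of stresses of $(G,p)$ has dimension $\dim\Omega_E-r_2(\Omega_E)$.
\end{proposition}
\begin{proof}
Describe a joint near the sphere by its distance $\rho_v$ from the origin and the stereographic image $x_v$ of its direction. Then
\[
\|p_u-p_v\|^2=(\rho_u-\rho_v)^2+\frac{4\rho_u\rho_v|x_u-x_v|^2}{(1+|x_u|^2)(1+|x_v|^2)}.
\]
Use $x_v$ and $\varphi_v=\log\rho_v-\log(1+|x_v|^2)$ as coordinates. When every $\rho_v$ is $1$, we have
\[
d\log\|p_u-p_v\|^2=d\varphi_u+d\varphi_v+2\operatorname{Re}d\log(x_u-x_v).
\]
A real combination $\lambda$ of these rows vanishes if and only if $\lambda\in\Omega_E\otimes\dR$ and $d\operatorname{Re}g_\lambda=0$. The claim follows from Proposition~\ref{prop:real}.
\end{proof}

\subsubsection{Combinatorial characterization}

Let $\cV$ be a $2$-thin family of subsets of $V$. A {\em hinge} is a pair $h\in K(V)$, not necessarily an edge, that lies in at least two members. Let $\deg h$ be the number of these members. Let $E_0(\cV)$ be the set of edges of $G$ that lie in no member.

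We say that $\cV$ is {\em shellable} if its members can be ordered so that, for each member $X$, the pairs in $X$ that lie in earlier members form a graph with no subgraph of minimum degree at least four.

Let $\beta(G,\cV)$ be the dimension of the space of tuples $(\varphi_X)_{X\in\cV}$ of functions $\varphi_X:X\rightarrow\dQ$ such that
\begin{itemize}
\item $\varphi_X(u)+\varphi_X(v)=0$ whenever $uv\in E\cap K(X)$;
\item $\varphi_X(u)+\varphi_X(v)=\varphi_Y(u)+\varphi_Y(v)$ whenever $X\cap Y=\{u,v\}$.
\end{itemize}

\begin{theorem}
\label{thm:sphere}
Let $G=(V,E)$ be a simple graph, and let $p$ be generic on the sphere. The rank of the rigidity matrix of $(G,p)$ in $\dR^3$ is
\begin{equation}
\label{eq:sphere}
\min_\cV\Bigl\{|E_0(\cV)|+\sum_{X\in\cV}(3|X|-6)-\sum_{h}(\deg h-1)-\beta(G,\cV)\Bigr\},
\end{equation}
where $\cV$ ranges over the shellable $2$-thin families and $h$ over the hinges of $\cV$.
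\end{theorem}
\begin{proof}
For a $2$-thin family $\cV$, let $\Lambda$ be the space of tuples $(\lambda^X)\in\bigoplus_{X\in\cV}H(X)$ whose sum is supported on $E$. Let $n_0$ be the number of non-edges of $G$ that lie in some member. The number of variables defining $\Lambda$ is
\[
\sum_X\binom{|X|}2=|E|-|E_0(\cV)|+n_0+\sum_h(\deg h-1).
\]
There is one equation for each vertex of each member and one for each of the $n_0$ non-edges. A dependency among these equations is determined by its coefficients $\varphi_X(v)$ on the vertex equations, and the conditions on these coefficients are those defining $\beta(G,\cV)$. Hence
\[
\dim\Lambda=|E|-|E_0(\cV)|+\sum_h(\deg h-1)-\sum_X|X|+\beta(G,\cV).
\]
So the term of $\cV$ in (\ref{eq:sphere}) equals $|E|-(\dim\Lambda-2s(\cV))$. By Proposition~\ref{prop:stress}, we have to show that $\nu=\dim\Omega_E-r_2(\Omega_E)$ is the maximum of $\dim\Lambda-2s(\cV)$ over the shellable $2$-thin families.

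Let $\cV$ be shellable, and let $x,y\in\dC^V$ be a generic pair. Consider the tuples in $\Lambda\otimes\dC$ with $R(x)\lambda^X=R(y)\lambda^X=0$ for all $X$. By Proposition~\ref{prop:upper}, they form a space of dimension at least $\dim\Lambda-2s(\cV)$. Taking the sum maps this space into the common kernel of $R(x)$ and $R(y)$ on $\Omega_E\otimes\dC$, which has dimension $\nu$.

This map is injective. Otherwise, take a nonzero tuple with sum zero. Its last nonzero $\lambda^X$ is supported on pairs that lie in earlier members. At each vertex $v$, the vector $(\lambda^X_{uv})_u$ is annihilated by the vectors $(1)_u$, $(1/(x_v-x_u))_u$ and $(1/(y_v-y_u))_u$. These have rank three on any three indices $u$. So the support of $\lambda^X$ has minimum degree at least four, contradicting shellability. Therefore $\nu\geq\dim\Lambda-2s(\cV)$.

Conversely, Theorem~\ref{thm:main} gives a sparse family $\cV$ with
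\[
\nu=\dim(\Omega_E\cap H(\cV))-2s(\cV)\leq\dim\Lambda-2s(\cV).
\]
We check that every sparse family is shellable. Let $\cV'$ be a nonempty subfamily, and let $m(v)$ be the number of its members containing $v$. Sparsity gives
\[
\sum_{X\in\cV'}\sum_{v\in X}\Bigl(1-\frac1{m(v)}\Bigr)=\sum_{X\in\cV'}|X|-\Bigl|\bigcup_{X\in\cV'}X\Bigr|\leq3|\cV'|-3.
\]
So the inner sum is less than $3$ for some $X\in\cV'$. Each other member shares at most one pair with $X$. Hence a vertex lying in $j$ shared pairs of $X$ has $m(v)\geq j+1$. If the shared pairs of $X$ contained a graph of minimum degree at least four, the inner sum would be at least $5\cdot\frac45=4$. We can therefore place $X$ last among $\cV'$, and repeating this gives the required order.
\end{proof}

\begin{example}
For $K_{5,5}$ and $\cV=\{V\}$, the function taking the values $1$ and $-1$ on the two sides gives $\beta=1$. The resulting bound is $23$, which is the rank found by Bolker and Roth~\cite{br}. For the double banana, the two sets of five vertices give $\beta=0$ and the bound $9+9-1=17$.
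\end{example}

\begin{remark}
Suppose that each member of $\cV$ induces a connected subgraph of $G$. Then $\varphi_X=0$ unless this subgraph is bipartite, in which case $\varphi_X$ takes the values $\pm t_X$ on its two sides. Each nontrivial hinge equation has the form $t_X=\pm t_Y$ or $t_X=0$. So $\beta$ is the corank of the canonical representation of a second signed graph, whose vertices are the bipartite members of $\cV$.
\end{remark}

\begin{remark}
Stresses are the linear dependencies among the vectors $(p_u,1)\wedge(p_v,1)$ for $uv\in E$. Their dimension is thus invariant under complex projective transformations. All nonsingular quadric surfaces are projectively equivalent over $\dC$. Hence (\ref{eq:sphere}) also gives the rank for almost all placements on any ellipsoid, hyperboloid or paraboloid. As in Remark~\ref{rem:good}, infinitesimal rigidity of such placements is in NP\,$\cap$\,co-NP.
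\end{remark}

\subsection{Equations between angles and between lengths}

Let $x\in\dC^V$ be a configuration in the plane with $|V|\geq3$, and let $\theta_{uv}=\arg(x_u-x_v)$. For $X\subseteq V$, let $H_0(X)$ be the space of rational vectors supported on $K(X)$ with total sum zero. For $\lambda\in H_0(V)$, the quantities
\begin{equation}
\label{eq:plane}
\sum_{uv}\lambda_{uv}\theta_{uv}\qquad\text{and}\qquad\prod_{uv}|x_u-x_v|^{\lambda_{uv}}
\end{equation}
are invariant under orientation-preserving similarities. Every rational linear combination of angles is of the first kind. For example, the angle between the circles through $x_a,x_b,x_c$ and through $x_a,x_b,x_e$ is $\theta_{ac}-\theta_{bc}-\theta_{ae}+\theta_{be}$, up to sign and modulo $\pi$.

\begin{corollary}
\label{cor:plane}
Let $\Omega$ be a subspace of $H_0(V)$, and let $x$ be generic. The rank of the differentials of the quantities of the first kind in (\ref{eq:plane}), for $\lambda\in\Omega$, is the minimum of
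\[
\dim\Omega-\dim\Bigl(\Omega\cap\Bigl(\sum_{X\in\mathcal{S}}H_0(X)+\sum_{Y\in\mathcal{M}}H(Y)\Bigr)\Bigr)+\sum_{X\in\mathcal{S}}(2|X|-4)+\sum_{Y\in\mathcal{M}}(2|Y|-6)
\]
over all collections $\mathcal{S}$ and $\mathcal{M}$ of subsets of $V$, of sizes at least three and at least four, respectively. The same holds for the quantities of the second kind. In either case, the constraints determine $x$ locally up to similarity if and only if the minimum is $2|V|-4$.
\end{corollary}
\begin{proof}
Let $N=V\cup\{\infty\}$. Setting $\lambda_{v\infty}=-\sum_{u\in V}\lambda_{uv}$ identifies $H_0(X)$ with $H(X\cup\{\infty\})$ and leaves $H(Y)$ unchanged. Represent each point of $M$ with the point $\infty$ at infinity. The two quantities in (\ref{eq:plane}) are then $\operatorname{Im}g_\lambda$ and $\exp\operatorname{Re}g_\lambda$. By the argument of Proposition~\ref{prop:real}, both ranks equal $r_2(\Omega)$.

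Now apply Theorem~\ref{thm:main}, dividing the members of $\cV$ according to whether they contain $\infty$. The last assertion follows from the constant rank theorem.
\end{proof}

\begin{example}
On five points, the intersection angles of circumcircles span the five-dimensional space $H(V)$. This is less than the number $2|V|-4=6$ of parameters of the shape. Nevertheless their rank is at most $4$, as the choice $\mathcal{M}=\{V\}$ shows. Corollary~\ref{cor:plane} says that similarities and M\"obius transformations of subsets account for every generic dependence among such equations.
\end{example}

\begin{thebibliography}{99}

\bibitem{adt}
D.~Antolini, S.~Dewar, and S.~Tanigawa.
Dilworth truncations and Hadamard products of linear spaces.
arXiv:2508.04798, 2025.

\bibitem{bernstein}
D.~I.~Bernstein.
Generic symmetry-forced infinitesimal rigidity: translations and rotations.
arXiv:2003.10529, 2020.

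\bibitem{br}
E.~D.~Bolker and B.~Roth.
When is a bipartite graph a rigid framework?
{\em Pacific J.~Math.}, 90:27--44, 1980.

\bibitem{bm}
A.~Bruno and M.~Mella.
On some fibrations of $\overline M_{0,n}$.
arXiv:1105.3293, 2011.

\bibitem{cjt}
K.~Clinch, B.~Jackson, and S.~Tanigawa.
Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization.
{\em Discrete Analysis}, 2022:3.

\bibitem{dewar}
S.~Dewar, G.~Grasegger, A.~Nixon, Z.~Rosen, W.~Sims, M.~Sitharam, and D.~Urizar.
Angular constraints on planar frameworks.
arXiv:2403.16145, 2024.

\bibitem{dry}
J.~Draisma, J.~Rau, and C.~H.~Yuen.
The dimension of an amoeba.
{\em Bull.~Lond.~Math.~Soc.}, 52:16--23, 2020.

\bibitem{jj}
B.~Jackson and T.~Jord\'an.
The Dress conjectures on rank in the 3-dimensional rigidity matroid.
{\em Adv.~Appl.~Math.}, 35:355--367, 2005.

\bibitem{knudsen}
F.~F.~Knudsen.
The projectivity of the moduli space of stable curves II, III.
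{\em Math.~Scand.}, 52:161--212, 1983.

\bibitem{lp}
W.~Y.~Lam and U.~Pinkall.
Isothermic triangulated surfaces.
{\em Math.~Ann.}, 368:165--195, 2017.

\bibitem{laman}
G.~Laman.
On graphs and rigidity of plane skeletal structures.
{\em J.~Eng.~Math.}, 4:331--340, 1970.

\bibitem{little}
J.~B.~Little.
Translation manifolds and the converse of Abel's theorem.
{\em Compositio Math.}, 49:147--171, 1983.

\bibitem{ly}
L.~Lov\'asz and Y.~Yemini.
On generic rigidity in the plane.
{\em SIAM J.~Algebr.~Discrete Methods}, 3:91--98, 1982.

\bibitem{ms}
D.~Maclagan and B.~Sturmfels.
{\em Introduction to Tropical Geometry}.
American Mathematical Society, 2015.

\bibitem{sw}
B.~Servatius and W.~Whiteley.
Constraining plane configurations in computer-aided design: combinatorics of directions and lengths.
{\em SIAM J.~Discrete Math.}, 12:136--153, 1999.

\bibitem{tanigawa}
S.~Tanigawa.
Matroids of gain graphs in applied discrete geometry.
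arXiv:1207.3601, 2012.

\bibitem{zaslavsky}
T.~Zaslavsky.
Biased graphs IV: Geometrical realizations.
{\em J.~Combin.~Theory Ser.~B}, 89:231--297, 2003.

\end{thebibliography}

\end{document}
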